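\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\La}{(-\Delta)^{\alpha/2}}
\newcommand{\Lb}{(-\Delta)^{\beta/2}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[A short proof of a Liouville theorem in exterior domains]{A short proof of the Liouville theorem for fractional Lane--Emden type systems in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of A.~Biswas's nonexistence theorem for super-solutions of systems with potentials and fractional Laplacians in an exterior domain. It uses one explicit barrier, made from the fundamental solution, and the sign of the operator at a minimum point. The same argument covers viscosity super-solutions, product nonlinearities and the critical exponent.
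\end{abstract}

\maketitle

\section{Introduction}

The Lane--Emden conjecture asserts that the system
\[
-\Delta u=v^p,\qquad -\Delta v=u^q\qquad\text{in }\Rd
\]
has no positive solution when $\frac1{p+1}+\frac1{q+1}>\frac{d-2}{d}$. Its scalar case is the theorem of Gidas and Spruck \cite{GS}, and proofs of the conjecture and of its fractional version have been announced in the preprints \cite{OA,MW}. For super-solutions the range of nonexistence is smaller, but the phenomenon persists in exterior domains and for more general nonlinearities. See \cite{AS,CDM,CPZ} for local operators and \cite{BQ,DM,FQ,JS,LM} for nonlocal ones.

We are concerned with non-negative functions satisfying
\[
\La u\ge f(x,u,v),\qquad \Lb v\ge g(x,u,v)
\]
outside a ball. A.~Biswas \cite{B} proved Liouville theorems for such systems under growth conditions on local integrals of the potentials. His method is probabilistic and rests on hitting estimates for stable processes. We know of no other proof in this generality.

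The aim of this article is to prove his main theorem by an elementary argument. We compare $u$ with the Riesz potential of its source, minus a point charge at the origin. This bounds the infimum of $u$ over $\{8<|x|<2r\}$ from below by the integral of the source over the same set. As $r$ grows the infimum decreases and the integral increases, and these two trivial facts give all the a priori bounds that are needed.

\section{Main results}\label{S-main}

Let $B=\overline{B(0,1)}$ and $\alpha,\beta\in(0,2\wedge d)$. The first system is
\begin{equation}\tag{A1}\label{A1}
\La u\ge f(x,v),\quad \Lb v\ge g(x,u)\quad\text{in }B^c,\qquad u,v\ge0\quad\text{in }\Rd.
\end{equation}

\begin{assumption}\label{Ass1}
The functions $f,g:\Rd\times[0,\infty)\to[0,\infty)$ are continuous, non-decreasing in the second variable, and zero when that variable is zero. There are $p,q>0$ and measurable $U,V:\Rd\to(0,\infty)$ with
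\[
\liminf_{t\to0+}\,\inf_{x\in\Rd}\frac{f(x,t)}{U(x)t^p}>0,\qquad
\liminf_{t\to0+}\,\inf_{x\in\Rd}\frac{g(x,t)}{V(x)t^q}>0.
\]
\end{assumption}

Following \cite{B}, put
\[
\Phi_U(r)=\inf_{\frac r2\le|x|\le\frac{3r}2}\int_{B(x,\frac r4)}U(y)\,dy,
\]
and define $\Phi_V$ likewise. We abbreviate
\[
P(r)=r^{\alpha-d}\,\Phi_U(r),\qquad Q(r)=r^{\beta-d}\,\Phi_V(r).
\]

\begin{theorem}[{\cite[Theorem 2.1]{B}}]\label{T1}
Let Assumption~\ref{Ass1} hold, and let
\begin{equation}\label{H0}
\lim_{r\to\infty}P(r)=\lim_{r\to\infty}Q(r)=\infty.
\end{equation}
Assume also at least one of the conditions
\begin{align}
\lim_{r\to\infty}\frac{\Phi_U(r)^{1/p}\,\Phi_V(r)}{r^{(q+1)d-\beta-\alpha q}}&=\infty,\label{H1}\\
\lim_{r\to\infty}\frac{\Phi_U(r)\,\Phi_V(r)^{1/q}}{r^{(p+1)d-\beta p-\alpha}}&=\infty.\label{H2}
\end{align}
Then $u=v=0$ is the only solution of \eqref{A1}. This conclusion holds in particular when $pq\le1$ and $U,V$ are bounded below in $B^c$ by a positive constant.
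\end{theorem}

The second result is not used in the proof of Theorem~\ref{T1}. It shows that the same argument yields the other theorems of \cite{B}. Consider
\begin{equation}\tag{B1}\label{B1}
\La u\ge f(x,u,v),\quad \Lb v\ge g(x,u,v)\quad\text{in }B^c,\qquad u,v\ge0\quad\text{in }\Rd.
\end{equation}

\begin{assumption}\label{Ass2}
The functions $f,g$ are continuous and non-negative. There are $\kappa>0$, exponents $p_1,p_2,q_1,q_2\ge0$ and measurable $U,V:\Rd\to(0,\infty)$ such that, for $x\in\Rd$ and $t,s>0$,
\[
f(x,t,s)\ge\kappa U(x)(t\wedge1)^{p_1}(s\wedge1)^{p_2},\qquad
g(x,t,s)\ge\kappa V(x)(t\wedge1)^{q_1}(s\wedge1)^{q_2}.
\]
\end{assumption}

\begin{theorem}\label{T2}
Let Assumption~\ref{Ass2} hold, and suppose that \eqref{B1} has a solution with $u\not\equiv0$ and $v\not\equiv0$. Given $a,b\ge0$, set $\sigma=a(p_1-1)+bq_1$ and $\tau=ap_2+b(q_2-1)$. Then
\[
\Lambda(r)=\frac{P(r)^a\,Q(r)^b}{r^{(d-\alpha)\sigma^++(d-\beta)\tau^+}}
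\]
stays bounded as $r\to\infty$. It tends to $0$ if $a>0$ and $\sigma\ne0$.
\end{theorem}

Super-solutions are taken in the classical sense of \cite{B}. That is, $u\in\cC(\Rd)\cap L^1(\Rd,\omega_\alpha)$, where $\omega_\alpha(x)=(1+|x|^{d+\alpha})^{-1}$, and $u$ is of class $\cC^{\alpha+\gamma}$ near each point of $B^c$ for some $\gamma>0$. The same is required of $v$, with $\beta$ in place of $\alpha$. Viscosity super-solutions are treated in Section~\ref{S-visc}.

\subsection{Comparison and discussion}

\begin{enumerate}
\item[(a)] The proof of Theorem~\ref{T1} in \cite{B} uses Dynkin's formula, Green function estimates in balls and capacity bounds for hitting probabilities. From these it derives a decay bound and a doubling property for the infimum of a super-solution. It then shows by transience that $\inf_{B^c}u=\inf_{B^c}v=0$, and works along a specially chosen sequence of radii. Here Lemma~\ref{L1} replaces all of these steps. The final elimination between two inequalities for the infima is the same as in \cite{B} and \cite[Section 6]{AS}.

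\item[(b)] Armstrong and Sirakov \cite{AS} developed a maximum principle method for exterior domains, which R.~Biswas and Quaas \cite{BQ} carried over to scalar fractional inequalities. It allows non-monotone nonlinearities. In the fractional case it requires Hopf's lemma, quantitative strong maximum principles, a weak Harnack inequality and estimates for truncated fundamental solutions. We use none of these.

\item[(c)] On the whole space, bounding a super-solution below by the Riesz potential of its source is classical \cite{L}. It is a standard route to Liouville theorems \cite{CDM,DM}, and a recent proof by the minimum principle is in \cite[Lemma 2.1]{JS}. It is also known that the Green function of $B^c$ is comparable to the Riesz kernel away from $B$; see \cite{CT,DQ}. So we do not claim the estimate in Lemma~\ref{L1} as new. Our contribution is its direct proof, which needs no Green function or representation formula, and the short deduction of the theorems. The barrier is a crude form of Kelvin's method of images, with every image charge moved to the origin.

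\item[(d)] Theorem~\ref{T2} gives the remaining results of \cite{B} with the following choices.
\[
\begin{array}{l|c}
\text{Result in \cite{B}} & (a,b)\\ \hline
\text{Theorem 2.2 and Theorem 2.3(i), (iv)} & (1,1)\\
\text{Theorem 2.3(ii)} & (1-q_2,\,p_2)\\
\text{Theorem 2.3(iii)} & (q_1,\,1-p_1)\\
\text{Theorem 2.4} & (1,\,p_2)
\end{array}
\]
In each case the hypotheses imply that $\Lambda$ is unbounded, except in Theorem 2.4(i), where they say that $\sigma<0$ and $\liminf\Lambda>0$. For Theorem 2.4 we label the exponents as in its proof; the system displayed in its statement has $p_2$ and $q_1$ interchanged.

\item[(e)] Take $p_1=q_2=0$, $p_2=p$, $q_1=q$ and $(a,b)=(1,p)$ in Theorem~\ref{T2}. If $pq>1$, it follows that \eqref{H0} can be dropped from Theorem~\ref{T1}, and that a positive upper limit suffices in \eqref{H1} or, by symmetry, in \eqref{H2}. For $U=V=1$ this gives nonexistence when
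\[
d\le\max\Big\{\frac{(\beta+\alpha q)p}{pq-1},\ \frac{(\alpha+\beta p)q}{pq-1}\Big\},
\]
whereas Theorem~\ref{T1} needs strict inequality. For pure powers the endpoint is known on the whole space \cite{LM}, and for the scalar inequality in exterior domains \cite{BQ}.
\end{enumerate}

Below, $X\lesssim Y$ means $X\le CY$ with a constant $C$ that may depend on the data and the solution, but not on $r$.

\section{Proofs}\label{S-proof}

We need two facts about the operator
\[
\La\varphi(x)=c_{d,\alpha}\,\mathrm{P.V.}\!\int_{\Rd}\frac{\varphi(x)-\varphi(y)}{|x-y|^{d+\alpha}}\,dy.
\]
The first is read off from this formula. If $\varphi\ge\varphi(x_0)$ almost everywhere, with strict inequality on a set of positive measure, then
\begin{equation}\label{sign}
\La\varphi(x_0)<0.
\end{equation}
The second is that a positive multiple $\Gamma(x)$ of $|x|^{\alpha-d}$ is the fundamental solution; see \cite[Chapter I]{L} or \cite[Theorem 2.3]{Bu}. Thus, pointwise,
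\begin{equation}\label{fund}
\La\Gamma=0\ \text{ in }\Rd\setminus\{0\},\qquad \La(\Gamma*h)=h\ \text{ for }h\in\cC_c^\infty(\Rd).
\end{equation}

\begin{lemma}\label{L1}
Let $u\ge0$ in $\Rd$ and $\La u\ge F$ in $B^c$, where $F\ge0$ is continuous in $B^c$. Then either $u\equiv0$ or $u>0$ in $B^c$. Moreover,
\begin{equation}\label{key}
u(x)\ge(1-2^{\alpha-d})\int_{|y|>8}\Gamma(x-y)F(y)\,dy\qquad\text{for }|x|>8.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{sign}, applied at a zero of $u$ in $B^c$. For the second, take $h\in\cC_c^\infty(\{|y|>8\})$ with $0\le h\le F$, and set
\[
w(x)=\int\Big[\Gamma(x-y)-\Gamma\big(\tfrac12|x|\,y\big)\Big]h(y)\,dy,\qquad x\ne0.
\]
By homogeneity, $w$ is $\Gamma*h$ minus a constant multiple of $\Gamma$. So $w$ tends to $0$ at infinity, and $\La w=h$ in $B^c$ by \eqref{fund}. For $|y|>8$ we have
\[
\tfrac12|x||y|\le|x-y|\quad\text{if }|x|\le1,\qquad\qquad
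\tfrac12|x||y|\ge2(|x|+|y|)\ge2|x-y|\quad\text{if }|x|>8.
\]
Hence $w\le0$ in $B\setminus\{0\}$, and $w\ge(1-2^{\alpha-d})\,\Gamma*h$ in $\{|x|>8\}$.

The function $u-w$ is non-negative in $B\setminus\{0\}$ and has non-negative lower limit at infinity. If it took a negative value, it would attain its global minimum at some $x_0\in B^c$, and \eqref{sign} would give
\[
0>\La(u-w)(x_0)\ge F(x_0)-h(x_0)\ge0.
\]
Therefore $u\ge w$, which proves \eqref{key} with $h$ in place of $F$. Since $F$ is continuous, it is a pointwise limit of such functions $h$ in $\{|y|>8\}$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Assumption~\ref{Ass1}, including the monotonicity, there is $\kappa>0$ such that
\begin{equation}\label{fg}
f(x,t)\ge\kappa U(x)(t\wedge1)^p,\qquad g(x,t)\ge\kappa V(x)(t\wedge1)^q\qquad\text{for all }x\in\Rd,\ t\ge0.
\end{equation}
Suppose that one component, say $u$, is not identically zero. By Lemma~\ref{L1}, $u>0$ in $B^c$. Then $g(\cdot,u)>0$ in $B^c$, so the lemma shows that $v>0$ in $B^c$ too.

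For $r\ge12$ let
\[
D_r=\{8<|x|<2r\},\qquad m_u(r)=\inf_{D_r}u,\qquad m_v(r)=\inf_{D_r}v.
\]
Since $D_r$ has diameter $4r$, \eqref{key} gives
\begin{equation}\label{inf}
m_u(r)\gtrsim r^{\alpha-d}\int_{D_r}f(y,v(y))\,dy.
\end{equation}
The integral is positive and increasing in $r$, while $m_u$ and $m_v$ are non-increasing. Hence
\begin{equation}\label{bounds}
r^{\alpha-d}\lesssim m_u(r)\lesssim1,\qquad m_v(r)\lesssim1.
\end{equation}
In particular $v\wedge1\gtrsim m_v(r)$ in $D_r$. Also $\int_{D_r}U\ge\Phi_U(r)$, because $D_r$ contains $B(x,r/4)$ when $|x|=r$. So \eqref{fg} and \eqref{inf}, and the same reasoning for $v$, yield
\[
m_u\gtrsim P\,m_v^{\,p},\qquad m_v\gtrsim Q\,m_u^{\,q}.
\]
Substituting the second inequality into the first and using \eqref{bounds}, we obtain
\begin{equation}\label{final}
P(r)\,Q(r)^p\lesssim m_u(r)^{1-pq}\lesssim
\begin{cases}1&\text{if }pq\le1,\\ r^{(d-\alpha)(pq-1)}&\text{if }pq>1.\end{cases}
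\end{equation}
If $pq\le1$, this contradicts \eqref{H0}. If $pq>1$, it contradicts \eqref{H1}, since the $p$-th power of the quotient in \eqref{H1} equals $PQ^p\,r^{-(d-\alpha)(pq-1)}$. Under \eqref{H2}, exchange the roles of the two equations.

The case $pq\le1$ used only \eqref{H0}, which holds when $U$ and $V$ have a positive lower bound in $B^c$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L1}, $u$ and $v$ are positive in $B^c$, and hence so are $F=f(\cdot,u,v)$ and $G=g(\cdot,u,v)$. For $r\ge12$ and $D_r$ as above, put
\[
M=\int_{D_r}F,\qquad \mu=\int_{\frac{3r}4<|y|<2r}F,\qquad S=r^{\alpha-d}M,\qquad T=r^{\beta-d}\int_{D_r}G.
\]
As in \eqref{inf} and \eqref{bounds}, we have $r^{\alpha-d}\lesssim S\lesssim m_u\lesssim1$ and $r^{\beta-d}\lesssim T\lesssim m_v\lesssim1$. Assumption~\ref{Ass2} now gives $\mu\gtrsim\Phi_US^{p_1}T^{p_2}$ and $\int_{D_r}G\gtrsim\Phi_VS^{q_1}T^{q_2}$, that is,
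\[
P\,S^{p_1-1}T^{p_2}\lesssim\mu/M\le1,\qquad Q\,S^{q_1}T^{q_2-1}\lesssim1.
\]
Raise these inequalities to the powers $a$ and $b$ and multiply. Since $T^{-\tau}\lesssim r^{(d-\beta)\tau^+}$, we get
\[
\Lambda\lesssim S^{-\sigma}\quad\text{if }\sigma\le0,\qquad\qquad
\Lambda\lesssim(\mu/M)^aM^{-\sigma}\quad\text{if }\sigma>0.
\]
Both right-hand sides are bounded. If $\sigma>0$ and $a>0$, the second tends to $0$, because either $M\to\infty$, or $M$ converges and then $\mu\to0$. Finally, \eqref{key} at a single point shows that $|y|^{\alpha-d}F(y)$ is integrable over $\{|y|>8\}$. So $S\to0$ by dominated convergence, which settles the case $\sigma<0$.
\end{proof}

For classical super-solutions this proof does not need $f$ and $g$ to be continuous. One may take $F=\La u$ and $G=\Lb v$, which are continuous in $B^c$ by \cite[Proposition 2.4]{S}. This covers the discontinuous potentials allowed in \cite[Theorems 2.3 and 2.4]{B}.

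\subsection{Extension to viscosity super-solutions}\label{S-visc}

A function $u\in\cC(\Rd)\cap L^1(\Rd,\omega_\alpha)$ is a viscosity super-solution of $\La u\ge F$ in $B^c$ if the following holds (cf.\ \cite{CS}). Whenever $\psi$ is $\cC^2$ in a ball $N\subset B^c$ centered at $x_0$, with $\psi\le u$ in $N$, $\psi(x_0)=u(x_0)$ and $\psi=u$ outside $N$, one has $\La\psi(x_0)\ge F(x_0)$. Requiring strict touching gives the same notion, as one sees by subtracting $\varepsilon|x-x_0|^2$ in $N$ and letting $\varepsilon\to0$.

The smoothness of $u$ was used only in Lemma~\ref{L1}, to exclude a global minimum of a non-constant function $u-w$ at a point $x_0\in B^c$. There $w$ was either $0$ or the barrier, and $\La w(x_0)\le F(x_0)$ in both cases. For a viscosity super-solution, let $\psi=w+(u-w)(x_0)$ in $N$ and $\psi=u$ outside $N$. This is an admissible test function. If $N$ is small, \eqref{sign} applies to $\psi-w$ and gives
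\[
\La\psi(x_0)<\La w(x_0)\le F(x_0),
\]
a contradiction. So Lemma~\ref{L1} remains valid, and we recover the extension given in \cite{B}.

\begin{theorem}
The conclusions of Theorems~\ref{T1} and~\ref{T2} remain true when $u$ and $v$ are continuous viscosity super-solutions.
\end{theorem}

\end{document}
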